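\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\textnormal{x}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\step}[1]{\smallskip\noindent\texttt{#1.}}

\begin{document}

\title{Projective deformation of smooth algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{projective deformation, parabolic curve, lines on surfaces, complex reflection group}
\subjclass[2020]{53A20, 14J70, 20F55}

\begin{abstract}
Consider a smooth surface of degree $d\geq 3$ in $\PP^3$. We show that if an open piece of it admits a nontrivial projective deformation in the sense of Fubini and Cartan, then the surface contains at least $d^2$ lines. The bound is attained, and only by surfaces $f(x_0,x_1)=g(x_2,x_3)$. We then classify, in every degree, the surfaces whose deformations depend on more than one parameter. Cartan's maximum of three parameters occurs exactly for the Fermat surfaces and for five surfaces attached to the regular polyhedra. Two parameters occur exactly for the surfaces of degree 12 and 30 attached to the cuboctahedron and the icosidodecahedron. The only deformable smooth cubics are those of Fermat and Clebsch.
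\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $\x,\x':M\to\PP^3$ be two immersions of a complex surface. One says that $\x'$ is a \emph{projective deformation} of $\x$ if for each $p\in M$ some projective transform of $\x$ has the same 2-jet at $p$ as $\x'$. The deformation is \emph{trivial} if $\x'$ is a projective transform of $\x$.

The notion is due to Fubini, \cite{Fu}. A hypersurface of dimension at least three with nondegenerate second fundamental form has only trivial deformations, see \cite{JM}. Surfaces behave differently. Cartan showed that a generic surface is rigid, that deformable non-ruled surfaces exist, and that the deformations of such a surface depend on at most three parameters, \cite{Ca}. The deformable surfaces are the classical $R$ and $R_0$ surfaces. Special classes of them were studied by Bor\r{u}vka among others, \cite{Bo}. Ferapontov described them by integrable systems, \cite{Fe}, and Pember by closed $\mathfrak{sl}_4$-valued 1-forms, \cite{Pe}.

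These results are local, and they do not tell which algebraic surfaces are exceptions to Fubini's rigidity. The best known exception is Kummer's quartic. It has the maximum three parameter family of deformations, \cite{Fe}, but it is singular. We are not aware of a previous classification of the smooth exceptions in any degree $d\geq3$.

The purpose of this paper is to study this problem for a smooth surface $S\subset\PP^3$ of degree $d\geq 3$. Deformations are taken on an arbitrarily small open subset of $S$, and the deformed surface need not be algebraic. We call $S$ \emph{split} if its equation can be written $f(x_0,x_1)=g(x_2,x_3)$. Given a polyhedron inscribed in the Riemann sphere, let $f$ be the binary form with simple zeros at its vertices. We call $f(x_0,x_1)=f(x_2,x_3)$ the \emph{surface of the polyhedron}.

\medskip
\textbf{Main results.}

1. The local deformations of $S$ are parametrized by a vector space of rational symmetric differentials on $S$, whose poles lie along lines, Theorem \ref{ext}. Let $\delta(S)\leq3$ be its dimension.

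2. If $S$ contains fewer than $d^2$ lines, then $\delta(S)=0$. If it contains exactly $d^2$ lines, then $\delta(S)>0$ if and only if $S$ is split, Theorem \ref{few}.

3. $\delta(S)=3$ if and only if $S$ is a Fermat surface or the surface of one of the five regular polyhedra. $\delta(S)=2$ if and only if $S$ is the surface of the cuboctahedron or of the icosidodecahedron, Theorem \ref{main}.

4. A smooth cubic is deformable if and only if it is the Fermat cubic or the Clebsch cubic, Theorem \ref{cubic}.

\medskip
One case is not settled here. For $d\geq4$ we do not determine the non-split surfaces with $\delta(S)=1$. By 2, such a surface has more than $d^2$ lines.

In Section \ref{sec2} we analyze the deformation equation along the parabolic curve and along lines, and extend its local solutions to $S$. Section \ref{sec3} counts their poles. In Section \ref{sec4} we show that two independent deformations force every component of the parabolic curve to be fixed by a complex reflection, which leads to the classification. The examples are computed in Section \ref{sec5}.

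Throughout, $S=\{F=0\}$ and $H$ is the hyperplane class. We freely use the following standard facts. The surface $S$ is simply connected and is not ruled by lines, $K_S=(d-4)H$, $\operatorname{Pic}S$ injects into $H^2(S,\C)$, and the Gauss map is finite.

\section{Deformation differentials}\label{sec2}

The second fundamental form of $S$ is a section $h$ of $S^2\Omega^1_S(d)$. The divisor of $\det h$ is the \emph{parabolic divisor} $\Pi$. It is cut out by the Hessian determinant $\Hess F$, so $\Pi\sim4(d-2)H$. Away from $\Pi$, deformations are governed by a single linear equation. We shall see that its solutions continue across $\Pi$ without monodromy.

\subsection{Structure equation}
We recall the classical theory, \cite{Ca}, \cite[\S\S2, 4]{Fe}. Near a point off $\Pi$, take asymptotic coordinates $(u,v)$. For any lift $r$ of $S$ to $\C^4$, define $\beta,\gamma$ by
\[
r_{uu}\equiv\beta r_v \mod r,r_u,\qquad r_{vv}\equiv\gamma r_u\mod r,r_v .
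\]
Neither function vanishes identically, as $S$ is not ruled. The expressions $\beta\,du^2/dv$ and $\gamma\,dv^2/du$ are invariant under reparametrization of $u$ and of $v$. A suitably scaled lift satisfies
\begin{equation}\label{wil}
r_{uu}=\beta r_v+\tfrac12(P-\beta_v)r,\qquad r_{vv}=\gamma r_u+\tfrac12(Q-\gamma_u)r,
\end{equation}
with the compatibility equations
\begin{equation}\label{gc}
\begin{gathered}
P_v=2\beta\gamma_u+\gamma\beta_u,\qquad Q_u=2\gamma\beta_v+\beta\gamma_v,\\
\gamma_{uuu}-2\gamma_uP-\gamma P_u=\beta_{vvv}-2\beta_vQ-\beta Q_v .
\end{gathered}
\end{equation}
A solution $(\beta,\gamma,P,Q)$ of \eqref{gc} determines an immersion up to projective transformation. By Fubini's theorem, the deformations of $S$ are the immersions with the same asymptotic coordinates and the same $\beta,\gamma$. They are therefore obtained by replacing $(P,Q)$ with $(P+U,Q+V)$, where
\begin{equation}\label{E}
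U=U(u),\qquad V=V(v),\qquad 2\gamma_uU+\gamma U'=2\beta_vV+\beta V'.
\end{equation}

\begin{definition}
A \emph{deformation differential} is a meromorphic symmetric differential which has the form $q=U\,du^2+V\,dv^2$ in asymptotic coordinates, with $U,V$ satisfying \eqref{E}.
\end{definition}

The differential $q$ attached to a deformation is independent of the coordinates, and it vanishes exactly when the deformation is trivial. Note that \eqref{E} implies
\begin{equation}\label{ode}
(\gamma^2U)_u=\gamma\,(2\beta_vV+\beta V'),
\end{equation}
and symmetrically for $(\beta^2V)_v$. Hence a holomorphic solution is determined by the values of $U,V,U'$ at a point where $\beta\gamma\neq0$. This is Cartan's bound of three parameters.

\subsection{Parabolic curve}
Let $\Gamma$ be a component of $\Pi$ of multiplicity $k$, and set $n=k+2$. The Gauss map is nonconstant on $\Gamma$. So at a general point of $\Gamma$ the form $h$ has rank one and is nonzero on $T\Gamma$. In particular $\Gamma$ is not a line.

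\begin{lemma}\label{normal}
Near such a general point there are coordinates $(t,y)$, with $\Gamma=\{y=0\}$ and $t|_\Gamma$ any prescribed local parameter, for which $h$ is proportional to $du\,dv$, where
\[
u=t+\rho,\qquad v=t-\rho,\qquad \rho=y^{n/2}.
\]
For any immersion whose second fundamental form is a unit times $du\,dv$,
\begin{equation}\label{pm}
\beta=\beta_++\frac{\beta_-}{\rho},\qquad\gamma=\beta_+-\frac{\beta_-}{\rho},\qquad \beta_-(t,0)=\frac{k}{4n},
\end{equation}
with $\beta_\pm$ holomorphic in $(t,y)$.
\end{lemma}

\begin{proof}
Start with coordinates in which $h$ is proportional to $(dt+b\,dy)^2-c^2y^kdy^2$, with $c$ a unit. Put $y=\sigma^2$. The two equations $dt+b\,dy=\pm c\sigma^kdy$ are regular differential equations for $t$ as a function of $\sigma$. Let $u,v$ be their first integrals which equal $t$ on $\sigma=0$. Then $u-v$ is $\sigma^n$ times a unit. The map $\sigma\mapsto-\sigma$ interchanges $u,v$ when $k$ is odd and fixes them when $k$ is even. Hence $(u+v)/2$ and $((u-v)/2)^{2/n}$ are the required coordinates.

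In these coordinates a holomorphic lift satisfies, modulo $r$,
\[
r_{ty}\equiv A_1r_t+B_1r_y,\qquad r_{yy}+\rho_y^2\,r_{tt}\equiv A_2r_t+B_2r_y,
\]
with holomorphic coefficients. Comparing the two expressions for $r_{tyy}$ modulo $r,r_t,r_y$, one gets $A_2=\rho_y^2A_3$ with $A_3$ holomorphic. Therefore
\[
r_{t\rho}\equiv\frac{2yA_1}{n\rho}\,r_t+B_1r_\rho,\qquad
r_{tt}+r_{\rho\rho}\equiv A_3r_t+\frac{2yB_2-k}{n\rho}\,r_\rho .
\]
This gives \eqref{pm} with $4\beta_+=A_3-2B_1$ and $4n\beta_-=k+2y(2A_1-B_2)$.
\end{proof}

\subsection{Lines}
Let $L\subset S$ be a line. Near any point of $L$ there are affine coordinates in which $L=\{y=z=0\}$ and $S$ is the graph
\begin{equation}\label{graph}
z=g(x)\,y+O(y^2).
\end{equation}
Here $g$ is the Gauss map along $L$, a rational function of degree $d-1\geq2$. On $L$ one has $\det h=-(g')^2$. Thus \emph{$L$ meets $\Pi$ with even multiplicity at every point}.

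\begin{lemma}\label{line}
If $L=\{u=0\}$ in asymptotic coordinates, then $\gamma$ vanishes to order exactly one along $L$.
\end{lemma}

\begin{proof}
Put $\phi=(g')^{-1/2}$. By \eqref{graph}, the asymptotic curves close to $L$ are $(y,z)=u\,(\phi,g\phi)+O(u^2)$ for a suitable parameter $u$. Both $\phi$ and $g\phi$ solve $w''=-\frac12\{g,x\}\,w$, where $\{g,x\}$ is the Schwarzian derivative. Taking $v=x$ on $L$, one gets $\gamma=-\frac12\{g,x\}\,u+O(u^2)$. The Schwarzian is nonzero since $\deg g\geq2$.
\end{proof}

\subsection{Extension}

\begin{theorem}\label{ext}
Every germ of deformation differential extends to a rational symmetric differential $q$ on $S$. If $q\neq0$, then:

\textnormal{a)} $q$ has poles only along lines, and they have order at most two.

\textnormal{b)} In the coordinates of Lemma \ref{normal}, $U$ and $V$ are the same function, and $q$ is invariant under $\tau(t,y)=(t,e^{2\pi i/n}y)$.

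\textnormal{c)} $\det q\not\equiv0$, and $\det q$ vanishes to order $k$ along a component of $\Pi$ of multiplicity $k$.
\end{theorem}

\begin{proof}
Let $S^\circ$ be the complement of the finitely many points of $\Pi$ at which Lemma \ref{normal} does not apply. We show that each point of $S^\circ$ has a neighborhood $O$ such that every germ of solution at a point of $O$ extends to $O$. It suffices to treat a holomorphic germ at a general point $(u_0,v_0)$ of $O$.

\step{Step 1} Off $\Pi$, let $O$ be a bidisc in asymptotic coordinates. Integration of \eqref{ode} along $v=v_0$ extends $U$ meromorphically to the whole disc. The same holds for $V$, and \eqref{E} persists by the identity theorem. Moreover $\gamma^2U$ is holomorphic in $u$ for every general value of $v$. So $U$ can have a pole at $u=u_1$ only if $\gamma$ vanishes on the curve $u=u_1$, which is then a line. By Lemma \ref{line} the order of the pole is at most two.

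\step{Step 2} At a point of $\Pi$, let $O=\{u,v\in\Delta\}$ in the coordinates of Lemma \ref{normal}, where $\Delta$ is a small disc. The functions $\beta,\gamma$ continue holomorphically along every path that avoids $u=v$. Integrating \eqref{ode} along $v=v_0$, we continue $U$ meromorphically along every path in $\Delta-\{v_0\}$. Using a nearby general value $v_1$, we continue the same germ along every path in $\Delta-\{v_1\}$. A generator of $\pi_1(\Delta-\{v_0\})$ is represented by a loop which is trivial in $\Delta-\{v_1\}$. Hence $U$ is single valued and meromorphic on $\Delta$, and so is $V$.

By \eqref{pm}, both $\rho^2\gamma_u$ and $\rho^2\beta_v$ tend to $k/8n$ as $y\to0$. Multiplying \eqref{E} by $\rho^2$ and letting $y\to0$, one gets $U(t)=V(t)$. With $U_\pm=U(t\pm\rho)$,
\[
q=(U_++U_-)(dt^2+d\rho^2)+2\,\frac{U_+-U_-}{\rho}\,dt\cdot\rho\,d\rho .
\]
The coefficients are even in $\rho$, so they are functions of $(t,y^n)$. Thus $q$ is single valued on $O$, invariant under $\tau$, and holomorphic at a general point of $\Gamma$. Also $\det q=n^2y^kU_+U_-\,(dt\wedge dy)^2$.

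\step{Step 3} The sheaf of meromorphic solutions is thus locally constant on $S^\circ$, which is simply connected. So each germ extends to $S^\circ$, and then to $S$ by Levi's theorem. Assertions a), b), c) follow from Steps 1 and 2, since $\Pi$ is not empty.
\end{proof}

We write $\delta(S)$ for the dimension of the space of deformation differentials.

\section{Surfaces with few lines}\label{sec3}

A deformation differential degenerates along $\Pi$, and so it must have many poles. We count them and determine the extremal case.

\subsection{Split surfaces}\label{sec31}
Let $S$ be $f(x_0,x_1)=g(x_2,x_3)$. Parametrize it by $r=(a(s),b(t))\in\C^2\oplus\C^2$, where $f(a)=g(b)=1$. Surfaces of the form $(a(s),b(t))$ are classical examples of $R$ surfaces, and we need the explicit formulas.

If $\sigma$ is the time of the Hamiltonian flow of $f$, then $a_{\sigma\sigma}=-\frac{\Hess f}{d-1}\,a$. Fix a constant $\lambda\neq0$, define $s$ by $\lambda\,ds^2=\frac{\Hess f}{d-1}\,d\sigma^2$, and define $t$ likewise from $g$. Then
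\begin{equation}\label{phi}
a''=-\lambda a+\varphi(s)a',\qquad \varphi=-\tfrac12\,(\log\Hess f(a))',
\end{equation}
and similarly $b''=-\lambda b+\psi(t)b'$. Hence $r_{st}=0$ and $r_{ss}+r_{tt}=-\lambda r+\varphi r_s+\psi r_t$. So $u=s+t$, $v=s-t$ are asymptotic coordinates, and
\begin{equation}\label{split}
4\beta=\varphi(s)-\psi(t),\qquad4\gamma=\varphi(s)+\psi(t).
\end{equation}
As $\beta_v=\gamma_u$, the pair $U=V=1$ solves \eqref{E}. The differential is $q=2(ds^2+dt^2)$, and $ds^2$ is a constant multiple of $f^{-2}\Hess f\cdot(x_0dx_1-x_1dx_0)^2$. Its poles lie on the $d^2$ lines $f=g=0$.

We also recall the lines of $S$, cf.\ \cite{BS}. A line which meets one of the two axes $\PP(\C^2\oplus0)$, $\PP(0\oplus\C^2)$ lies in the tangent plane at that point, so it is one of these $d^2$ lines. Any other line is the graph of an isomorphism carrying $g$ to $f$. Thus $S$ has exactly $d^2$ lines when $f$ and $g$ are inequivalent.

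\subsection{The bound $d^2$}

\begin{theorem}\label{few}
A nonzero deformation differential has poles along at least $d^2$ lines. There is one with poles along exactly $d^2$ lines if and only if $S$ is split. In particular, $\delta(S)=0$ if $S$ has fewer than $d^2$ lines. If $S$ has exactly $d^2$ lines, then $\delta(S)=1$ when $S$ is split and $\delta(S)=0$ otherwise.
\end{theorem}

\begin{proof}
\step{Step 1} $\det q$ is a rational section of $2K_S$. By Theorem \ref{ext} its divisor is $\Pi+Z-\sum m_LL$, where $Z\geq0$ and $m_L\in\{1,2\}$ is the order of the pole of $q$ along $L$. Hence
\begin{equation}\label{count}
\sum m_LL\sim2dH+Z,\qquad\sum m_L=2d^2+\deg Z .
\end{equation}
So there are at least $d^2$ polar lines, and equality forces $Z=0$ and all $m_L=2$. Since $U$ is a function of $u$ alone, $m_L<2$ is a single linear condition on $q$. Thus $\delta(S)\leq1$ when $S$ has exactly $d^2$ lines.

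In view of Section \ref{sec31}, it remains to show that $S$ is split when the reduced polar divisor $D$ of $q$ consists of $d^2$ lines.

\step{Step 2} By \eqref{count}, $D$ is the divisor of a section $G$ of $\mathcal O_S(d)$, and $\det q$ and $\det(h/G)$ have the same divisor. Write $h/G=2\mu\,du\,dv$, and scale $G$ so that $\mu^2=UV$. Then
\[
q_\pm=q\pm h/G
\]
have rank one. So $q_\pm$ is a rational section of $(N_\pm^*)^{2}$, where $N_\pm^*\subset\Omega^1_S$ is the conormal bundle of a foliation.

Along a line $\{u=0\}$ of $D$, $q_\pm$ is a unit times $u^{-2}(du+O(u)dv)^2$. So this line is a leaf of both foliations. Along a component of $\Pi$, choose $t$ in Lemma \ref{normal} so that $U=V=1$. Then $(q_+,q_-)=(4dt^2,4d\rho^2)$ if $\mu=1$, and the order is reversed if $\mu=-1$. Therefore $\operatorname{div}q_\pm=\Pi_\pm-2D$, where $\Pi_\pm$ is the part of $\Pi$ on which $\mu=\mp1$.

\step{Step 3} The expression
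\[
\theta=\frac{\beta\mu}{U}\,du+\frac{\gamma\mu}{V}\,dv
\]
is independent of the coordinates. It is a closed 1-form, because \eqref{E} reads $\beta_v=\gamma_u$ in coordinates with $U=V=1$. It is holomorphic off $\Pi\cup D$ since $Z=0$, and along $D$ by Lemma \ref{line}. By \eqref{pm} it has a logarithmic pole along each component of $\Pi_\mp$, with residue $\pm k/4$. The residue theorem gives $\Pi_+\sim\Pi_-$. Hence $\Pi_\pm\sim2(d-2)H$ and $N_\pm=\mathcal O_S(2)$.

The Euler and conormal sequences give $H^0(\Omega^1_S(2))=\Lambda^2(\C^4)^*$. So the two foliations are defined by 1-forms $\omega_\pm=\Omega_\pm(r,dr)$, for independent skew forms $\Omega_\pm$. The lines of $D$ are isotropic for the whole pencil $\langle\Omega_+,\Omega_-\rangle$. The nonzero section $\omega_+\wedge\omega_-$ of $\mathcal O_S(d)$ vanishes on $D$, so its divisor is $D$.

\step{Step 4} Choose a basis $\Omega_1,\Omega_2$ of the pencil with $\Omega_1$ of rank two. Let the line $\ell$ be the kernel of $\Omega_1$. Every line of $D$ meets $\ell$. Recall that at most $d$ lines of $S$ pass through a given point or lie in a given plane.

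\step{Case $\Omega_1\wedge\Omega_2=0$} If $\Omega_2$ has rank two, its kernel meets $\ell$. Each line of $D$ then passes through the common point or lies in the common plane, which gives $d^2\leq2d$. So $\Omega_2$ is nondegenerate, and $p\mapsto p^\perp$ is an isomorphism from $\ell$ to the pencil of planes through $\ell$. A line of $D$ through $p\in\ell$ lies in $p^\perp$.

If $\ell\not\subset S$, then $\ell$ must meet $S$ transversally at $d$ points, each lying on $d$ lines of $D$. But the tangent plane at such a point is $p^\perp\supset\ell$. If $\ell\subset S$, the Gauss map of degree $d-1$ agrees with $p\mapsto p^\perp$ at no more than $d$ points. Then $D$ has at most $1+d(d-1)$ lines. Both alternatives are impossible.

\step{Case $\Omega_1\wedge\Omega_2\neq0$} We may take $\Omega_2$ of rank two, with kernel $\ell'$ skew to $\ell$. Every line of $D$ meets both. If $\ell\subset S$, then $\omega_+\wedge\omega_-$ vanishes on $\ell$, so $\ell\subset D$ and $\ell$ meets $\ell'$, which is false. The same holds for $\ell'$. Hence $D$ consists of all the lines joining $d$ points of $\ell$ to $d$ points of $\ell'$. Its ideal is $(f(x_0,x_1),g(x_2,x_3))$ for two forms of degree $d$. Since $F$ lies in this ideal, $S$ is split.
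\end{proof}

\section{Surfaces with at least $\infty^2$ deformations}\label{sec4}

We now assume $\delta(S)\geq2$. We first show that the local map $\tau$ of Theorem \ref{ext} is the restriction of a projective transformation. A count of mirrors then determines $F$.

\subsection{Reflections}

\begin{proposition}\label{refl}
Suppose $\delta(S)\geq2$. A component $\Gamma$ of $\Pi$ of multiplicity $k$ is the section of $S$ by the mirror of a complex reflection of order $k+2$ which preserves $F$.
\end{proposition}

\begin{proof}
Work at a general point of $\Gamma$. By Theorem \ref{ext} b), we may choose $t$ so that two independent solutions of \eqref{E} are $(1,1)$ and $(U(u),U(v))$, with $U'\neq0$. Then
\begin{equation}\label{two}
\beta_v=\gamma_u,\qquad2\,(U(u)-U(v))\,\gamma_u=\beta\,U'(v)-\gamma\,U'(u).
\end{equation}
Let $\x$ be the inclusion of a small $\tau$-invariant neighborhood. The map $\tau$ preserves the unordered pair $\{u,v\}$ and both differentials. So the coefficients $\tilde\beta,\tilde\gamma$ of $\x\circ\tau$ also satisfy \eqref{pm} and \eqref{two}, and $\tilde\beta_+=\beta_+\circ\tau$.

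Suppose that $(\tilde\beta-\beta,\tilde\gamma-\gamma)$ is nonzero. Let $\rho^\nu(b(t),c(t))$ be its leading term as a series in $y^{1/2}$. By \eqref{pm}, $\nu>-1$. The linear equations \eqref{two} give
\[
\nu\,(b+c)=0,\qquad2\nu c=b-c .
\]
If $\nu\neq0$, then $b=-c$ and $(\nu+1)c=0$. If $\nu=0$, then $b=c$ and $b+c=2(\tilde\beta_+-\beta_+)|_{y=0}=0$. In either case $b=c=0$, a contradiction.

Thus $\x\circ\tau$ is a deformation of $\x$ off $\Gamma$. Let $q$ be its differential. By Theorem \ref{ext} b), the differential of $\x\circ\tau^{j+1}$ relative to $\x\circ\tau^j$ is $(\tau^j)^*q=q$. Summing over $0\leq j<n$ gives $nq=0$. So $\tau$ is the restriction of a projective transformation, which has order $n$ and preserves $S$.

This transformation fixes $\Gamma$ pointwise, and $\Gamma$ is not a line. It therefore lifts to a reflection, say $x_3\mapsto\zeta x_3$. Since $x_3$ does not divide $F$, the form $F$ is invariant. Then $\partial F/\partial x_3$ vanishes on the mirror, so the mirror cuts $S$ in a smooth plane curve. This curve is irreducible and equals $\Gamma$.
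\end{proof}

Let $W\subset \mathrm{GL}_4\C$ be the group generated by these reflections. It is finite, since it preserves a smooth form of degree at least three, \cite{MM}. For a mirror $M$ of $W$, let $e_M$ be the order of its pointwise stabilizer. As $F$ is a polynomial in the $e_M$-th power of an equation of $M$, $\Hess F$ vanishes along $M$ to order at least $e_M-2$. Together with Proposition \ref{refl}, this gives
\begin{equation}\label{mirrors}
\Pi=\sum_M(e_M-2)\,(M\cap S),\qquad\sum_M(e_M-2)=4(d-2).
\end{equation}

By the classification of Shephard and Todd, \cite{ST}, \cite{LT}, the irreducible finite groups generated by reflections of order at least three are those in the table below. The entry $N\times e$ means $N$ mirrors with $e_M=e$, and $m$ is the least degree of a nonconstant invariant. The invariant of degree $m$ is unique up to scale. In rank two it is the vertex form of the polyhedron shown.
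\[
\begin{array}{c|c|c|c|l}
\text{group}&\text{rank}&\text{mirrors}&m&\\\hline
\mathbb Z/m&1&1\times m&m&\\
G_4&2&4\times3&4&\text{tetrahedron}\\
G_5&2&8\times3&6&\text{octahedron}\\
G_8&2&6\times4&8&\text{cube}\\
G_{20}&2&20\times3&12&\text{icosahedron}\\
G_{16}&2&12\times5&20&\text{dodecahedron}\\
G_{10}&2&8\times3,\ 6\times4&12&\text{cuboctahedron}\\
G_{18}&2&20\times3,\ 12\times5&30&\text{icosidodecahedron}\\
G_{25}&3&12\times3&6&\\
G_{32}&4&40\times3&12&
\end{array}
\]
In each row $\sum(e_M-2)=\text{rank}\cdot(m-2)$. This is the numerical content of the Hessian formula of Orlik and Solomon for Shephard groups, \cite{OS}.

\begin{proposition}\label{sum}
If $\delta(S)\geq2$, then $F$ is a sum, in disjoint sets of variables, of invariants of least degree of groups in the table.
\end{proposition}

\begin{proof}
Write $W=\prod W_i$ with $W_i$ irreducible of rank $r_i$ and least degree $m_i$. Since $S$ is not a cone, $F$ involves the variables of each factor. So $m_i\leq d$, and \eqref{mirrors} gives
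\[
4(d-2)=\sum r_i(m_i-2)\leq(d-2)\sum r_i\leq4(d-2).
\]
Hence $\sum r_i=4$ and every $m_i=d$. An invariant of degree $d$ then has no mixed terms.
\end{proof}

\subsection{The groups of rank three and four}

\begin{lemma}\label{nolines}
In Proposition \ref{sum}, if a factor is $G_{25}$ or $G_{32}$, then $S$ contains no line.
\end{lemma}

\begin{proof}
Fix a $W$-invariant Hermitian form. A reflection which fixes a vector $p$ with $F(p)=0$ also fixes $dF_p$. Its root therefore lies in $T_p=\ker dF_p\cap p^\perp$.

\step{Case $G_{25}$} Here $F=f(x_0,x_1,x_2)+x_3^6$. The Hessian of $f$ has degree 12, so it is the product of the twelve mirrors. For the smooth plane sextic $C=\{f=0\}$ the space $T_p$ is one dimensional. Hence at most one mirror passes through a point of $C$, and it is transversal to $C$. So $C$ has only ordinary flexes. But a line on $S$ would project to a line on which $f$ is a sixth power.

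\step{Case $G_{32}$} Let $\omega^3=1$, $\omega\ne1$. The mirrors are defined by the forms $\sqrt{-3}\,x_i$ and
\begin{gather*}
x_1-\omega^ax_2+\omega^bx_3,\qquad -x_0+\omega^ax_2+\omega^bx_3,\\
x_0-\omega^ax_1+\omega^bx_3,\qquad x_0+\omega^ax_1+\omega^bx_2,
\end{gather*}
which $W$ permutes transitively up to sixth roots of unity, \cite{Co}. The sum of their twelfth powers is 756 times Maschke's invariant, \cite{Ma},
\[
F=\sum X_i^4+22\sum X_i^2X_j^2+220\sum\pm X_i^2X_jX_l,\qquad X_i=x_i^3 .
\]
In particular no root lies on $S$. The stabilizers of rank two are of type $(\mathbb Z/3)^2$ or $G_4$, and each type forms one conjugacy class, \cite{LT}.

Let $L\subset S$ be a line and let $p\in L\cap\Pi$. By \eqref{mirrors} and the remark after \eqref{graph}, at least two mirrors pass through $p$. Their roots span the two dimensional space $T_p$, and $L$ is spanned by $p$ and a vector of $T_p$.

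Suppose the stabilizer is $(\mathbb Z/3)^2$. We may assume that $L$ consists of the points $(\epsilon x_0,\epsilon x_1,x_2,x_3)$. The coefficients of $1,\epsilon^3,\epsilon^{12}$ in $F$ give
\begin{gather*}
X_2^4+22X_2^2X_3^2+X_3^4=0,\qquad(X_2+X_3)X_0=(X_2-X_3)X_1,\\
X_0^4+22X_0^2X_1^2+X_1^4=0 .
\end{gather*}
Substituting the second equation in the third gives $3(X_2^4+X_3^4)=4X_2^2X_3^2$. This contradicts the first.

Suppose the stabilizer is $G_4$. Near $p$, the surface is the graph of a $G_4$-invariant function on $T_p$. As $\Pi$ has multiplicity four at $p$, this function vanishes to order at most four. So its leading term is the quartic invariant, and the direction of $L$ is a zero of that quartic. The four zeros are the four roots, because a quartic invariant under a reflection of order three vanishes at its root. So $L$ contains a root, a contradiction.
\end{proof}

\subsection{Classification}

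\begin{theorem}\label{main}
Let $S\subset\PP^3$ be a smooth surface of degree at least three. Up to projective equivalence:

\textnormal{a)} $\delta(S)=3$ if and only if $S$ is a Fermat surface, or the surface of the tetrahedron, octahedron, cube, icosahedron or dodecahedron.

\textnormal{b)} $\delta(S)=2$ if and only if $S$ is the surface of the cuboctahedron or of the icosidodecahedron.

\noindent Every other split surface has $\delta(S)=1$.
\end{theorem}

\begin{proof}
Suppose $\delta(S)\geq2$. By Theorem \ref{few}, $S$ contains lines. By Proposition \ref{sum} and Lemma \ref{nolines}, $S$ is a split surface $f=g$, where each of $f,g$ is a sum of two $d$-th powers or one of the seven vertex forms in the table. If $f,g$ were inequivalent, $S$ would have exactly $d^2$ lines and $\delta(S)=1$. So $S$ is one of the surfaces listed. Their values of $\delta$ are found in Proposition \ref{poly} below. The last assertion follows from Section \ref{sec31}.
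\end{proof}

\section{Examples}\label{sec5}

\subsection{Fermat and polyhedral surfaces}
Let $f$ be $x_0^d+x_1^d$ or one of the seven vertex forms. It is one of the three ground forms of a dihedral or polyhedral group. Call the other two $X,Y$. After scaling, Klein's relations, \cite{Kl}, read
\[
X^p+Y^{p'}=f^{p''},\qquad\Hess f=c_1X^{p-2}Y^{p'-2},\qquad\frac{\partial(f,X)}{\partial(x_0,x_1)}=c_2Y^{p'-1},
\]
with $c_1c_2\neq0$. The pair $(p,p')$ is $(d,2)$ for $x_0^d+x_1^d$. It is $(3,2)$ for the tetrahedron, octahedron and icosahedron, $(4,2)$ for the cube, and $(5,2)$ for the dodecahedron. It is $(3,4)$ for the cuboctahedron and $(3,5)$ for the icosidodecahedron.

\begin{proposition}\label{poly}
The surface $f(x_0,x_1)=f(x_2,x_3)$ has $\delta=3$ if $p'=2$, and $\delta=2$ otherwise.
\end{proposition}

\begin{proof}
On the curve $f=1$ put $X^p=\sin^2s$, $Y^{p'}=\cos^2s$. The Jacobian relation shows that $ds^2$ is a constant multiple of $\Hess f\,d\sigma^2$. So $s$ is a parameter as in Section \ref{sec31}, and by \eqref{phi}
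\begin{equation}\label{cot}
\varphi(s)=\psi(s)=-A\cot s+B\tan s,\qquad A=\frac{p-2}{p},\quad B=\frac{p'-2}{p'}.
\end{equation}
With $\xi=\cos u$ and $\eta=\cos v$, \eqref{split} becomes
\[
\beta=\frac{\sin v}{2}\Big(\frac{A}{\eta-\xi}+\frac{B}{\xi+\eta}\Big),\qquad
\gamma=\frac{\sin u}{2}\Big(\frac{A}{\xi-\eta}+\frac{B}{\xi+\eta}\Big).
\]
Set $U=R(\xi)/\sin^2u$ and $V=R(\eta)/\sin^2v$. When $B=0$, \eqref{E} reduces to
\[
R'(\xi)+R'(\eta)=2\,\frac{R(\xi)-R(\eta)}{\xi-\eta},
\]
which holds for every polynomial $R$ of degree at most two. So $\delta=3$.

Let $B\neq0$. Equation \eqref{E} is linear in $(\beta,\gamma)$, and $u\mapsto u+\pi$ carries the terms in $A$ to the terms in $B$. Hence $R=1$ and $R=\xi^2$ remain solutions, and $\delta\geq2$.

On the other hand $\gamma$ vanishes on the curve $(A+B)\xi+(A-B)\eta=0$, which is not asymptotic. Let $(u_0,v_0)$ be a general point of it. Every deformation differential is holomorphic there. If $V(v_0)=V'(v_0)=0$, then \eqref{ode} gives $\gamma^2U=0$ on $v=v_0$. So $U=0$, and $q=0$ by Theorem \ref{ext} c). Thus $\delta\leq2$.
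\end{proof}

\begin{remark}
By \eqref{cot}, $\beta$ and $\gamma$ depend only on $(p,p')$. So the surfaces of the tetrahedron (Schur's quartic), the octahedron and the icosahedron are projective deformations of the Fermat cubic. Those of the cube and the dodecahedron are deformations of the Fermat quartic and quintic respectively.
\end{remark}

\subsection{Cubic surfaces}
The Clebsch cubic is $\sum x_i=\sum x_i^3=0$ in $\PP^4$. It has 10 Eckardt points, while the Fermat cubic has 18. Since every smooth split cubic is a Fermat cubic, the Clebsch cubic is not split.

\begin{theorem}\label{cubic}
The Fermat cubic has $\delta=3$, the Clebsch cubic has $\delta=1$, and every other smooth cubic surface has $\delta=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it suffices to deform the Clebsch cubic and to exclude the cubics other than these two.

\step{Step 1} Lift the Clebsch cubic to $r=(x_1,\dots,x_5)$ with $\prod x_i=1$. The $x_i$ are then the roots of $\Lambda(z)=z^5+az^3+bz-1$. A tangent vector $\xi$ has components $\xi_i=-\dot\Lambda(x_i)/\Lambda'(x_i)$, where $\dot\Lambda=\dot az^3+\dot bz$. Define
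\[
(\Theta(\xi)w)_i=\sum_{j=1}^5\frac{(\xi_i+\xi_j)(w_i+w_j)}{x_i+x_j}.
\]
This has the form of the products attached to Veselov's logarithmic solutions of the WDVV equations, \cite{Ve}. After projection along $(1,\dots,1)$, $\Theta$ is a closed 1-form with values in the endomorphisms of $\{\sum w_i=0\}$, and $\Theta(\xi)r=5\xi$.

The number $(\Theta(\xi)\xi)_i$ is the sum of the residues at the roots of $\Lambda$ of
\[
\frac{(\xi_i\Lambda'-\dot\Lambda)^2}{\Lambda\,\Lambda'\,(z+x_i)}\,dz .
\]
There is no residue at infinity. There is none at $-x_i$ either, because $\Lambda'$ is even and $\dot\Lambda$ is odd. So the sum is computed at the zeros of $\Lambda'$, which form two pairs $\pm c$. The second fundamental form $h(\xi,\xi)=\sum x_j\xi_j^2$ is computed in the same way from $z\dot\Lambda^2dz/\Lambda\Lambda'$.

Put $\kappa=\Lambda(c)+1$, so that $\Lambda(-c)=-\kappa-1$. The pair $\pm c$ contributes $h_c=-2c\dot\Lambda(c)^2/((\kappa^2-1)\Lambda''(c))$ to $h(\xi,\xi)$. To $(\Theta(\xi)\xi)_i$ it contributes
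\[
h_c\,\frac{\kappa x_i/c-1}{x_i^2-c^2}=-h_c\,x_i\,(x_i^2+c^2+a).
\]
Hence $\Theta(\xi)\xi=s(\xi)\,r$ whenever $h(\xi,\xi)=0$. Pairing with $r$ gives $s(\xi)=5\sum\xi_i^2/\sum x_i^2$.

\step{Step 2} Locally write $\Theta=d\Psi$, and set $\hat r=(1+\epsilon\Psi)r-5\epsilon r$ modulo $\epsilon^2$. Then $d\hat r=(1+\epsilon\Psi)dr$. If $r_{uu}=\alpha r_u+\beta r_v+\pi r$, Step 1 gives
\[
\hat r_{uu}=\alpha\hat r_u+\beta\hat r_v+\big(\pi+\epsilon(5\pi+s(r_u))\big)\hat r,
\]
and likewise for $\hat r_{vv}$. So only $P,Q$ change in \eqref{wil}. The compatibility equations \eqref{gc} hold modulo $\epsilon^2$, and they yield a solution of \eqref{E} with $U=2(5\pi+s(r_u))$.

Differentiating $\prod x_i=1$ twice gives $5\pi=\sum(\log x_i)_u^2$. Let $u=0$ be the line $x_5=x_1+x_2=0$. Then $5\pi$ and $s(r_u)$ have leading terms $\frac45u^{-2}$ and $\frac15u^{-2}$. So $U\neq0$, and the Clebsch cubic is deformable.

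\step{Step 3} Let $q\neq0$ be a deformation differential on a smooth cubic, and let $L$ be a polar line. In \eqref{graph}, $g$ has two simple ramification points, and $u=y\sqrt{g'}+O(y^2)$. Write $U=c_2u^{-2}+c_1u^{-1}+\cdots$. If $c_2=0$, then $y\,q(\partial_y,\partial_y)$ restricts on $L$ to $c_1\sqrt{g'}$, which is not rational unless $c_1=0$. So $c_2\neq0$.

Now $y\,q(\partial_x,\partial_y)$ restricts on $L$ to $c_2\,g''/2g'$, which has a pole at each ramification point. Hence a second polar line passes through that point. There $h$ is degenerate and has two null directions, so $h=0$ and the point is an Eckardt point. By Theorem \ref{few}, $S$ has at least nine lines with two Eckardt points each. So it has at least six Eckardt points.

We now use the classification in \cite[Ch.~9]{Do}. Each Eckardt point is the center of a reflection of order two of $S$, and the reflections at two Eckardt points on a line of $S$ commute. Besides the Clebsch and Fermat cubics, there are two possibilities with at least six Eckardt points. Either there are six, and the reflections are the transpositions of $\mathfrak S_4$, or there are nine, and no two of the reflections commute. Neither case has nine commuting pairs.
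\end{proof}

\end{document}
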